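\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\s{\sigma}
\def\e{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\CR{{\cal C}_R}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf Charge-density-wave transition in the\\ Generalized Hubbard model}\\
\vspace{0.4in}
{\bf Abstract}
\end{center}

We study the half-filled generalized Hubbard model with a conserved number of doubly occupied sites on the hypercubic lattice of dimension $d\geq2$ and coordination number $z$. For every $0<V<2t$ the charge-density wave is shown to be the exact ground state in an explicit region larger than the known region $U\leq 2zV-2zt$. The true boundary $U_*(V)$ is determined up to constant factors: $U_*+2zt$ is of order $V^{2/(d+2)}$, and $zV-U_*$ is of order $(2t-V)^{1+d/2}$. For $V$ close to $2t$ the transition at $U_*$ is proved to be of first order. No assumption on the spin of the ground state is made.

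\vspace{0.25in}
{\bf 1.~Introduction}
\vspace{0.15in}

When the nearest-neighbor repulsion $V$ and the bond-charge interaction $X$ are added to the Hubbard model \cite{H}, some of the ground states can be found exactly at the point $X=t$. At half filling the Hamiltonian at this point is, up to a constant,
\[
\hat H=-t\sum_{<ij>\s}(c_{i\s}^{+}c_{j\s}+c_{j\s}^{+}c_{i\s})(1-n_{i-\s}-n_{j-\s})
\]
\be
+V\sum_{<ij>}(n_i-1)(n_j-1)+\frac U2\sum_i(n_i-1)^2 .
\label{H}
\ee
We consider it for $t,V>0$ on a periodic hypercubic lattice with $L$ sites and $z=2d\geq4$. The side of the lattice is a power of two. Every state with only singly occupied sites (Mott state) is an eigenstate of energy zero. The two charge-density-wave (CDW) states, with one sublattice empty and the other doubly occupied, are eigenstates with energy per site $e_{\rm CDW}=(U-zV)/2$.

Strack and Vollhardt \cite{VS} gave conditions under which these are ground states. Ovchinnikov \cite{Ov} improved the conditions to $U\geq z\max(2t,V)$ for the Mott states and $U\leq2zV-z\max(2t,V)$ for the CDW. This settles the case $V\geq2t$. For $V<2t$ he showed that the Mott boundary $U_c=2zt$ is exact, while for the CDW he obtained the sufficient condition
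\be
U\leq 2zV-2zt .
\label{old}
\ee
De Boer and Schadschneider \cite{BS} recovered (\ref{old}) by diagonalizing a single bond, and expressed the belief that their bounds are optimal. The phase diagram was also discussed in ref.~\cite{AAG}, and larger clusters were used in ref.~\cite{Sz} for the $\eta$-paired and ferromagnetic states. To our knowledge (\ref{old}) has remained the best rigorous criterion for the CDW.

In this paper $0<V<2t$. Let $e(U)$ be the ground-state energy per site for $L\to\infty$, and let $\rho$ be the density of doubly occupied sites. The function $e$ is concave and its slope is at most $1/2$. Hence there is a value $U_*(V)$ such that $e=e_{\rm CDW}$ for $U\leq U_*$ and $e<e_{\rm CDW}$ for $U>U_*$. Below, $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line.

First, we show that the CDW is an exact ground state if $U\leq zV$ and
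\be
(2zV-U)\left[z^2V-U-(z-2)\max(U,0)\right]\geq4z^2t^2 .
\label{A}
\ee
This improves (\ref{old}) for every $0<V<2t$. At $U=0$ it requires $V\geq t\sqrt{2/z}$ instead of $V\geq t$, and this power of $z$ is optimal.

Second, we determine the boundary up to constant factors. In units $t=1$,
\be
c\,(2-V)^{1+d/2}\leq zV-U_*\leq C(2-V)^{1+d/2},
\label{B1}
\ee
\be
c\,V^{2/(d+2)}\leq U_*+2z\leq CV^{2/(d+2)} .
\label{B2}
\ee
Thus the straight line (\ref{old}) has the wrong exponent at both ends. The exponent in (\ref{B2}) is the one suggested by variational arguments for phase separation in the Hubbard and $t$-$J$ models \cite{PS}.

Finally, we prove that there is $V_0(d)<2$ such that for $V_0<V<2$
\be
c\,(2z-U)^{d/2}\leq\rho\leq C(2z-U)^{d/2}\qquad\mbox{for all } U_*<U<2z .
\label{C}
\ee
At $U_*$ the density $\rho$ therefore jumps from $1/2$ to a value of order $(2-V)^{d/2}$, so the transition is of first order. In ref.~\cite{Ov} the density near $U_c$ was found by assuming the stability of the Nagaoka state \cite{N}. We do not need this assumption. The known comparison with hard-core bosons \cite{Ov,Becca} loses the Fermi pressure, and we use a local form of the Pauli principle instead.

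\vspace{0.25in}
{\bf 2.~Region of the charge-density wave in arbitrary dimensions}
\vspace{0.15in}

The Hamiltonian (\ref{H}) is symmetric under the exchange of empty and doubly occupied sites. A state in one half of the lattice and its image in the other half form a half-filled state, with only a surface change in the energy. So $e(U)$ may be computed without fixing the number of electrons.

Let $\Pi_{ij}$ be the unitary operator which exchanges $c_{i\s}$ and $c_{j\s}$ and fixes the vacuum. More generally, $\Pi_g$ corresponds to a permutation $g$ of the sites. We use three projectors:
\begin{itemize}
\item $\chi_{ij}$: exactly one of the two sites is singly occupied;
\item $s_{ij}$: both are singly occupied;
\item $w_{ij}$: both are empty, or both are doubly occupied.
\end{itemize}
Acting on the states of two sites one finds that the hopping term equals $-t\Pi_{ij}\chi_{ij}$. Dividing the on-site term equally among the bonds we get $\hat H=\sum_{<ij>}h_{ij}$, where
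\be
h_{ij}+r=(p-t\Pi_{ij})\chi_{ij}+rs_{ij}+2Vw_{ij},\qquad
p=V-\frac U{2z},\quad r=V-\frac Uz .
\label{h}
\ee
Note that $2p=V+r$ and $e_{\rm CDW}=-dr$. The CDW is a ground state if and only if $\sum_{<ij>}(h_{ij}+r)\geq0$.

The substitution $c_{i1}\to(-1)^ic_{i1}$, $c_{i2}\to(-1)^ic_{i2}^+$ preserves the hopping term \cite{Ov}. It interchanges the singly occupied states with the other two. So (\ref{h}) holds in two pictures, each with its own $\Pi$.
\begin{itemize}
\item In picture I the singly occupied states are the {\it particles}, and the empty and doubly occupied states are the {\it background}.
\item In picture II the roles are reversed.
\end{itemize}
In both pictures a site has two fermionic particle states $\s$ and two bosonic background states $a$. Let $\nu_{i\s}$ project on the particle $\s$, and $\nu_i=\nu_{i1}+\nu_{i2}$. The operators $X_i^{a\s}=|a\ra\la\s|_i$ anticommute on different sites. For $A_{a\s}=\sum_iX_i^{a\s}$, summed over any set of sites, we have
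\be
\Pi_{ij}\nu_i(1-\nu_j)=\sum_{a\s}X_j^{a\s+}X_i^{a\s},\qquad
\{A_{a\s},A_{a\s}^+\}=N_a+N_\s ,
\label{anti}
\ee
where $N_a$ and $N_\s$ count the sites of the set in the states $a$ and $\s$.

{\bf a) Explicit criterion.}
Condition (\ref{A}), together with $U\leq zV$, is equivalent to
\be
r\geq0,\qquad p\,[\,2p+(z-2)\min(V,r)\,]\geq2t^2 .
\label{A2}
\ee
The old condition (\ref{old}) reads $p\geq t$. At $p=t$ we have $r=2t-V>0$, so (\ref{A2}) holds strictly there.

Following Anderson \cite{And}, we split the lattice into stars. It is enough to show that the sum of $h_{0j}+r$ over the $z$ bonds of one site $0$ is non-negative. We use picture II. The number $x$ of background sites in the star is conserved, and so is the number $y_\s+1$ of particles of each species. If there are no particles or no background sites, the statement is evident.

Otherwise the diagonal energy is $E=p(z+1-x)+r(x-1)$ when the center is a background site. It is $E_\s=px+2Vy_\s$ when the center holds a particle $\s$. These subspaces are connected by $-tT_\s$, where $T_\s=\sum_aX_0^{a\s+}A_{a\s}$ and $A_{a\s}$ is summed over the neighbors. By completing the square, the star is non-negative if
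\be
E\geq t^2\sum_\s\|T_\s\|^2/E_\s .
\label{star}
\ee
The sum runs over the species which are present.

We have $T_\s T_\s^+=\nu_{0\s}\sum_aA_{a\s}A_{a\s}^+$, so $\|T_\s\|^2\leq x+2y_\s$ by (\ref{anti}). If $x=1$, the operator $A_{a\s}^+$ acts only on the component in which the single background site is in the state $a$. Then $\|T_\s\|^2\leq1+y_\s$. In all cases
\[
\|T_\s\|^2/E_\s\leq f(y_\s),\qquad f(y)=\frac{x+\alpha y}{px+\alpha Vy},\qquad\alpha=\min(x,2).
\]

Let $U\geq0$, so that $r\leq p\leq V$ and $f\leq1/p$. With two species $E\geq2p+(z-2)r$, and with one species $E\geq p+(z-1)r$. In both cases (\ref{A2}) implies (\ref{star}).

Let $U\leq0$, so that $V\leq p\leq r$ and $E\geq zp$. Now $f$ is concave. With two species $y_1+y_2=z-1-x$, and
\be
f(y_1)+f(y_2)\leq2f\Big(\frac{z-1-x}2\Big)\leq\frac{2z}{2p+(z-2)V}.
\label{ff}
\ee
The last step is an equality for $x=1$. For $x\geq2$ the middle term is at most $2(z-1)/[2p+(z-3)V]$, which suffices since $p\geq V$. With one species $y=z-x$. If $y\geq1$, concavity and $f(1)\leq2f(0)$ give $f(y)\leq f(y-1)+f(0)$, and (\ref{ff}) applies. If $y=0$, then $f=1/p$ obeys the same bound. Again (\ref{A2}) implies (\ref{star}), and the criterion is proved.

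If $U$ is lowered from a point where the CDW is a ground state, every state containing singly occupied sites rises relative to it. The two CDW states are then the only ground states.

As an example, at $V=t$ the old condition is $U\leq0$. The criterion (\ref{A}) allows $U\leq1.85t$ on the square lattice and $U\leq3.72t$ on the cubic lattice. For $V\geq2t/\sqrt{z-1}$, the inequality $p\geq V/2$ in (\ref{A2}) gives
\[
zV-U_*\leq\frac z{z-2}\,\frac{4t^2-V^2}V .
\]
This remains bounded as $z\to\infty$, whereas (\ref{old}) gives $z(2t-V)$.

To see that the power of $z$ at $U=0$ is optimal, fill half of the band $t\varepsilon_k=-2t\sum_\alpha\cos k_\alpha$ with spin-polarized electrons. The averages over the zone satisfy $\overline{\varepsilon^2}=z$ and $\overline{\varepsilon^4}\leq3z^2$. Hence $\overline{|\varepsilon|}\geq\sqrt{z/3}$ by H\"older's inequality. The energy per site is at most $-\frac t2\sqrt{z/3}+zV/8$. This is below $e_{\rm CDW}$ when $V<0.46\,t/\sqrt z$.

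{\bf b) Inequalities for a cube.}
From now on $t=1$. In either picture define
\[
g_{ij}=(1-\Pi_{ij})\chi_{ij}+\sum_\s\nu_{i\s}\nu_{j\s}\geq0 .
\]
The second term equals $w_{ij}$ in picture II and is at most $s_{ij}$ in picture I.

Let $B$ be a cube whose side $b\geq4$ is a power of two. Denote by $G_B$, $\chi_B$, $w_B$ the sums of $g_{ij}$, $\chi_{ij}$, $w_{ij}$ over the bonds inside $B$. They conserve the number $N$ of particles in $B$. We divide $B$ into {\it cells} of side $4$, and call a set of sites {\it full} if it contains only particles. Let $M_B$ count the particles in cells which are not full. Let $J_B$ count the cubes of side $3$ in $B$ which contain at least three particles and at least one background site. In the Appendix we prove the operator inequalities
\begin{align}
J_B&\leq CG_B, \label{L1}\\
M_B+\chi_B&\leq Cb^2G_B &&(N\geq3), \label{L2}\\
w_B+Cb^{d+2}G_B&\geq c\,b^d &&(N=1,2,\mbox{ picture I}). \label{L3}
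\end{align}
The second expresses the Pauli principle in an arbitrary background. The third says that a particle of low kinetic energy destroys the CDW in the whole cube.

{\bf c) Proof of the inequalities (\ref{B1}) and (\ref{B2}).}
The translates of $B$ cover all bonds equally often. So the CDW is a ground state, on every lattice larger than $B$, if $H_B=\sum_{<ij>\subset B}(h_{ij}+r)\geq0$.

Let $\e=2-V$ be small and $r\geq0$. Then $1-p\leq\e/2$, and in picture II
\[
H_B\geq G_B-\frac\e2\chi_B+r\sum_{<ij>\subset B}s_{ij}.
\]
Take the largest $b$ with $Cb^2\e\leq1$, where $C$ is the constant in (\ref{L2}). Then $H_B\geq0$ for $N\geq3$. For $N\leq2$ we have $\chi_B\leq2z$ and $\sum s_{ij}\geq b^d$. Hence $H_B\geq0$ as soon as $r\geq z\e b^{-d}$. This gives the upper bound in (\ref{B1}).

Let $V$ be small and put $\lambda=1-p$, so that $U+2z=2z(V+\lambda)$. Take the smallest $b$ with $Vb^{d+2}\geq1$, and choose $U$ so that $\lambda=c_1b^{-2}$ with a small $c_1>0$. Then $r\geq1$, and in picture I
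\[
H_B\geq G_B+2Vw_B-\lambda\chi_B .
\]
This is non-negative for $N=0$, and by (\ref{L2}) also for $N\geq3$. For $N=1,2$ the inequality (\ref{L3}) gives $G_B+2Vw_B\geq cb^{-2}\geq2z\lambda$. We obtain the lower bound in (\ref{B2}). When $\e$ or $V$ is not small, the corresponding bound follows from (\ref{old}).

For the opposite bounds take one species of particles, of density $\delta$, in a background consisting of a single state. The particles hop as spinless fermions. In their Fermi sea the hopping energy per site is at most $-z\delta+C\delta^{1+2/d}$, and $\la\nu_i\nu_j\ra\leq\delta^2$.

Put $\mu=2z-U$. In picture II this state gives $e\leq-\mu\delta/2+C\delta^{1+2/d}$, whence
\be
e\leq-c\mu^{1+d/2}\qquad(0\leq\mu\leq4z).
\label{trial}
\ee
At $U=U_*$ we have $e=-(zV-U_*)/2$. Therefore $U_*<zV$, so that $\mu>z\e$, and the lower bound in (\ref{B1}) follows.

In picture I the same state gives $e-e_{\rm CDW}\leq zV-z\lambda\delta+C\delta^{1+2/d}$. For $V\leq1$ and $\delta=V^{d/(d+2)}$ this is negative once $\lambda\geq CV^{2/(d+2)}$. For $V>1$ we use $U_*<zV$. This proves the upper bound in (\ref{B2}).

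\vspace{0.25in}
{\bf 3.~First-order transition near $V=2t$}
\vspace{0.15in}

The energy bounds alone do not exclude a continuous transition through droplets or stripes. To exclude them we show that an interface with the CDW costs energy, in the spirit of the Peierls argument \cite{P}. The comparison is made with the true dilute ground state, whose energy need not be known.

In this section we use picture II, $\e=2-V$ is small, and $U_*<U\leq2z$. By (\ref{old}), $0\leq\mu\leq2z\e$ and $|r|\leq\e$. All states are density matrices commuting with the fermion parity. A sequence of states is called {\it minimizing} if $\la\hat H\ra=eL+o(L)$.

By the variational principle, the limit points of $\sum_i\la\nu_i\ra/2L$ along such a sequence lie between the one-sided derivatives $e'(U+)$ and $e'(U-)$. In particular $\rho$ lies in this interval. Both ends are attained, by ground states at values of $U$ approaching the given one sufficiently slowly.

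{\bf a) Preliminary estimates.}
Let $G,\chi,M,J$ refer to the whole lattice. From (\ref{h}),
\[
h_{ij}\geq g_{ij}-\frac{\mu}{2z}\chi_{ij}-\max(r,0).
\]
If $r>0$ then $\mu>z\e$, and (\ref{B1}) gives $r\leq C\mu^{1+d/2}$. Summing (\ref{L2}) over cubes of side $b_1$ we get
\[
M+\chi\leq Cb_1^2G+Cb_1^{-d}L .
\]
Take $b_1$ to be a small multiple of $\mu^{-1/2}$, or arbitrarily large if $\mu=0$. Since $e\leq0$, every minimizing sequence satisfies
\be
\la G\ra\leq C\mu^{1+d/2}L+o(L),\qquad\la M\ra\leq C\mu^{d/2}L+o(L).
\label{apriori}
\ee
This does not yet restrict the number of particles in full cells.

Next let $b$ be a large power of four, and put
\[
K=b^{\,d-1/2},\qquad\rho_0=Kb^{-d}.
\]
Until $b$ is fixed, the constants do not depend on it. Let $B'$ be a cube of side $2b$ with more than $K$ particles and at least $\frac12(b/2)^d$ background sites. We claim that
\be
G_{B'}\geq\gamma,\qquad\gamma=c\,b^{1/(2d)}K/b .
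\label{gamma}
\ee

In each configuration either $M_{B'}\geq K/2$, or at least $K/2$ particles lie in full cells. In the second case the isoperimetric inequality in a cube gives at least $cK^{1-1/d}$ adjacent pairs of a full and a non-full cell. Each such pair contains a cube counted in $J_{B'}$. Thus
\[
1\leq2M_{B'}/K+CK^{1/d-1}J_{B'} .
\]
By (\ref{L2}), $M_{B'}\leq Cb_1^2G_{B'}+2(2b/b_1)^d$. Choose $b_1$ of order $b^{1/(2d)}$ so that the last term is at most $K/4$. With (\ref{L1}) we obtain $K/2\leq C(b^{1/d}+K^{1/d})G_{B'}$, which gives (\ref{gamma}).

{\bf b) Replacement of large clusters.}
Suppose that
\be
e'(U+)\leq\rho_0 .
\label{hyp}
\ee
Then there is a minimizing sequence $\omega'$ with $\la\nu_i\ra\leq3\rho_0$. We average it over the lattice symmetries, so that each bond has the energy $e/d+o(1)$. Let $\omega$ be an arbitrary minimizing sequence.

Divide the lattice into blocks $B$ of side $b$, containing $N_B$ particles. Give each block an independent random threshold $K_B$, uniform in $\{K+1,\dots,2K\}$. A block is {\it dense} if $N_B\geq K_B$ and {\it light} if $N_B\leq2K$. Every block which is not dense is light.

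Distances are taken in the maximum norm, and blocks are adjacent if they touch. Let $\CR$ be the union of the connected clusters of dense blocks whose diameter, in units of blocks, is at least $R$. A {\it boundary block} is a block of $\CR$ which is light or adjacent to a light block. Let $u_RL$ be the mean number of boundary blocks and $v_RL$ the mean number of sites of $\CR$. The means are taken over $\omega$ and over the thresholds.

For $R\geq12$ we construct a new state in two steps. First we measure the set $\CR$. Then we choose an integer $m$ uniformly in $[b/2,b)$ and let $\Omega$ be the set of sites within distance $m$ of $\CR$. We discard the state in $\Omega$ and insert the restriction of $\omega'$. The change of the energy has three parts.

{\it The measurement.} It removes the hopping matrix elements between configurations $\alpha,\beta$ with different $\CR$. Since $2|\omega_{\alpha\beta}|\leq\omega_{\alpha\alpha}+\omega_{\beta\beta}$, its cost is at most the mean number of possible hops which change $\CR$.

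Consider such a hop, from a block $B_1$ to a block $B_2$. It requires $K_{B_1}=N_{B_1}$ or $K_{B_2}=N_{B_2}+1$. This has probability at most $2/K$, and is possible only if one of the two blocks is light. Also, before or after the hop, one of them belongs to a cluster of diameter at least $R$. Hence the other dense blocks contain a connected set of diameter at least $R/2-2\geq R/3$ touching $B_1\cup B_2$. The existence of this set does not depend on $K_{B_1}$ and $K_{B_2}$.

If this set exists and one of $B_1,B_2$ is light, then ${\cal C}_{R/3}$ has a boundary block within two blocks of $B_1$. There are $b^{d-1}\leq K$ bonds between $B_1$ and $B_2$. So the measurement costs at most $Cu_{R/3}L$.

{\it The bonds leaving $\Omega$.} Both before and after the replacement, $|\la h_{ij}\ra|\leq C\la\nu_i+\nu_j\ra$. The ends of these bonds lie in blocks adjacent to $\CR$ but outside it. Such blocks are light, and there are at most $3^d$ of them per boundary block. In $\omega'$ they contain at most $3K$ particles on average. A given site is at distance $m$ or $m+1$ from $\CR$ with probability at most $4/b$. The cost is therefore at most $C(K/b)u_RL$.

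{\it The bonds inside $\Omega$.} Their energy decreases by
\be
\sum_{<ij>\subset\Omega}\Big[\la h_{ij}+r\ra+\frac{e_{\rm CDW}-e}d\Big]+o(L),
\label{gain}
\ee
where the average is taken after the measurement. By (\ref{h}),
\[
h_{ij}+r\geq g_{ij}-\e(\chi_{ij}+s_{ij}).
\]
For a block $B$ of $\CR$ let $B'\subset\Omega$ be the concentric cube of side $2b$. Then $\sum_\Omega g_{ij}\geq2^{-d}\sum_BG_{B'}$. We bound each $G_{B'}$ from below by a function of the particle number in $B'$. The remaining estimates can then be made configuration by configuration.

Call $B$ {\it imperfect} if $B'$ contains a background site. For such a block $G_{B'}\geq cb^{-2}$ by (\ref{L2}). If $B$ is a boundary block, then $B'$ contains at least $(b/2)^d$ sites of a light block. For large $b$ at least half of them are background sites. So $B$ is imperfect and (\ref{gamma}) applies.

The number of bonds in $\Omega$ with $\chi_{ij}+s_{ij}=1$ is at most $Cb^d$ per imperfect block. For $\e\leq cb^{-d-2}$ their contribution is absorbed by half of the positive term. Hence the mean of (\ref{gain}) is at least
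\[
c\gamma u_RL+c(e_{\rm CDW}-e)v_RL+o(L).
\]

The energy of the new state cannot be less than $eL+o(L)$. Collecting the three parts we get
\[
c\gamma u_R+c(e_{\rm CDW}-e)v_R\leq Cu_{R/3}+C(K/b)u_R+o(1).
\]
Since $K/b\geq1$ and $\gamma b/K\to\infty$ as $b\to\infty$, we can now fix $b=b(d)$ so that
\be
u_R+c(e_{\rm CDW}-e)v_R\leq\tfrac19u_{R/3}+o(1)\qquad(R\geq12).
\label{rec}
\ee

{\bf c) Proof of the inequality (\ref{C}).}
Put $R_k=4\cdot3^k$. By (\ref{rec}), $u_{R_k}\leq9^{-k}u_0+o(1)$. Since $U>U_*$ we have $e_{\rm CDW}>e$, so also $\limsup_Lv_{R_k}\to0$ as $k\to\infty$.

Every row of blocks which meets a cluster of diameter less than $R$ contains a boundary block of that cluster. So the cluster has at most $R$ blocks per boundary block. Summing over the sizes of the clusters we find
\[
v_0\leq C\sum_k3^k9^{-k}u_0+o(1)\leq C\la G\ra/L+o(1).
\]
In the last step we used (\ref{gamma}).

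The particles outside ${\cal C}_0$ lie in light blocks. A light block containing a full cell has $J_B\geq1$. So the number of these particles is at most $M+2KJ$. By (\ref{L1}) and (\ref{apriori}), the density of particles in $\omega$ is at most $C\mu^{d/2}+o(1)$. As $\omega$ was arbitrary, we have shown that (\ref{hyp}) implies
\be
e'(U-)\leq C\mu^{d/2}<\rho_0 ,
\label{concl}
\ee
provided $\e$ is small enough.

It remains to remove the assumption (\ref{hyp}). It holds at $U=2z$, because $e=0$ for $U\geq2z$ \cite{Ov}. Let $U_1$ be the infimum of the values $U>U_*$ at which it holds, and suppose that $U_1>U_*$. By concavity $e'(U_1+)\leq\rho_0\leq e'(U_1-)$, which contradicts (\ref{concl}). Thus $U_1=U_*$, and (\ref{concl}) holds for all $U_*<U\leq2z$. This is the upper bound in (\ref{C}).

Concavity also gives $-e(U)\leq\mu\,e'(U+)$, and the lower bound follows from (\ref{trial}). Since $z\e<2z-U_*\leq2z\e$, the density just above $U_*$ is of order $\e^{d/2}$. Below $U_*$ it equals $1/2$.

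\vspace{0.25in}
{\bf 4.~Conclusion}
\vspace{0.15in}

For the model (\ref{H}) in dimension $d\geq2$ the condition (\ref{old}) is not optimal at any $0<V<2t$. The CDW is the exact ground state in the larger region (\ref{A}), and its true boundary obeys (\ref{B1}) and (\ref{B2}).

The first-order line $U=zV$, known for $V>2t$, continues below $V=2t$ with the same slope and with a correction of order $(2t-V)^{1+d/2}$. The continuous transition at $U_c=2zt$ terminates on this line. Thus $V=2t$, $U=2zt$ is a critical end point.

We have not determined the amplitudes in (\ref{B1})--(\ref{C}), or the order of the transition for $V\leq V_0$. The spin and the conductivity of the intermediate phase were not studied.

\vspace{0.4in}
\begin{center}
{\bf Appendix}
\end{center}

Here we prove (\ref{L1})--(\ref{L3}). We combine the connectivity of sliding puzzles \cite{W}, applied to the Nagaoka problem in ref.~\cite{BSL}, with the comparison of permutations along paths \cite{DS}. Local exclusion bounds go back to ref.~\cite{DL}, and the recursion in step 4 follows the idea of ref.~\cite{LS}.

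{\it 1. A cube of side three.} Let $Q$ be such a cube. Let $F_Q$ project on the states in which $Q$ is full, and $P_Q$ on those with both a particle and a background site in $Q$. Consider a vector in the range of $P_Q$ annihilated by $G_Q$. It is unchanged by the exchange of a particle with a neighboring background site. It vanishes on configurations with two equal particles on neighboring sites.

Wilson's theorem \cite{W} concerns a 2-connected graph with at least eight vertices which is not a cycle. It states that the moves of one blank generate at least all even permutations of the other pieces. It applies to $Q$, and to $Q$ without a corner.

Use a background site as the blank; its exchange with another background site moves no particle. We see that two equal particles can be made neighbors. So the vector vanishes if two equal particles are present. Among any three particles two are equal, so $G_Q\geq c$ on the states counted in $J_Q$. Summation over $Q$ gives (\ref{L1}).

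There remain the cases of one particle and of two different particles. Move the second particle, if present, to a corner and use the first as the blank. The background has only two states, so even permutations produce all its arrangements. Thus all configurations with given numbers of the four states are connected. If the species are ordered, no fermionic signs occur and the amplitudes are equal. The vector is therefore invariant under all permutations $g$ of $Q$. Since the space is finite-dimensional,
\[
\|(\Pi_g-1)P_Q\Psi\|^2\leq C\la G_Q\ra
\]
for every normalized $\Psi$. For $x\in Q$ it follows that
\be
\|\Pi_g\nu_x\Psi-\nu_{g(x)}\Psi\|^2=\|\nu_{g(x)}(\Pi_g-1)\Psi\|^2\leq C\la G_Q+F_Q\ra .
\label{loc}
\ee

{\it 2. Distant exchanges.} Let $D(x,y)=\|\Pi_{xy}\nu_x\Psi-\nu_y\Psi\|$. Join $x$ to $y$ by the path $x=x_0,\dots,x_m=y$ which changes the coordinates one after another. The transposition of $x$ and $y$ can be made in three passes.
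\begin{itemize}
\item Move the content of $x$ to $x_m$ by neighboring transpositions. The content of $y$ is now at $x_{m-1}$.
\item Move these two back together to $x_0,x_1$, by cyclic permutations of three consecutive sites.
\item Move the content of $x$ from $x_1$ to $x_m$.
\end{itemize}
All other sites are restored. Each step acts inside a cube $Q\subset B$ containing the current position of the content of $x$. By the triangle inequality, $D(x,y)$ is bounded by a sum of at most $3db$ norms of the form (\ref{loc}). Each site lies on at most $db^{d+1}$ paths. With $F_B=\sum_{Q\subset B}F_Q$, the Schwarz inequality gives
\be
\sum_{x,y\in B}D(x,y)^2\leq Cb^{d+2}\la G_B+F_B\ra .
\label{path}
\ee

{\it 3. The Pauli principle.} Let $\Psi$ have $N$ particles in $B$. Insert the projector $1-\nu_x$ into $D(x,y)$ and use (\ref{anti}):
\[
\sum_{x\neq y}D(x,y)^2\geq2N(b^d-N)-2\Big\la\sum_{a\s}A_{a\s}^+A_{a\s}-2N\Big\ra
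\geq2(N-2)(b^d-N).
\]
Here we used $\sum_{a\s}A_{a\s}^+A_{a\s}\leq\sum_{a\s}(N_a+N_\s)=2b^d$.

Let $3\leq N<b^d$. If some $Q$ is full, slide it towards a background site. The first cube which is not full is counted in $J_B$. Hence $F_B\leq NJ_B\leq CNG_B$. For $N\leq b^d/2$ the bound (\ref{path}) now gives
\be
G_B\geq c_0b^{-2}
\label{gap}
\ee
with a constant $c_0>0$. For $N>b^d/2$ some $Q$ contains at least three particles, because $B$ is covered by $(b/2)^d$ such cubes. Then $J_B\geq1$, and (\ref{gap}) follows from (\ref{L1}).

{\it 4. Proof of (\ref{L2}).} We show by induction on $b$ that
\[
G_B\geq c_2b^{-2}(M_B-2),\qquad c_2=4^{-d}c_0 .
\]
This is trivial for $N\leq2$ and for $N=b^d$, so assume $3\leq N<b^d$. For $b=4$ it follows from (\ref{gap}). For larger $b$, bound one quarter of $G_B$ by the induction hypothesis in the $2^d$ subcubes, and the rest by (\ref{gap}):
\[
G_B\geq c_2b^{-2}(M_B-2^{d+1})+\tfrac34c_0b^{-2}\geq c_2b^{-2}M_B .
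\]
This completes the induction and gives $M_B\leq Cb^2G_B$ for $N\geq3$.

A bond joining a background site to a full cell lies in a cube counted in $J_B$. So $\chi_B\leq zM_B+CJ_B$, and (\ref{L2}) is proved.

{\it 5. Proof of (\ref{L3}).} For $N=1,2$ we have $F_B=0$ and $\sum_x\nu_x\geq1$. Let $j,k$ be neighbors. For $x\neq j,k$ the identity $\Pi_{jk}=\Pi_{kx}\Pi_{jk}\Pi_{xj}$ gives
\[
\|\nu_x(\Pi_{jk}-1)\Psi\|\leq D(x,j)+D(j,k)+D(k,x).
\]
For $x=j$ or $x=k$ the left side equals $D(j,k)$. Squaring, summing, and using (\ref{loc}) and (\ref{path}) we get
\be
\sum_{<jk>\subset B}\|(\Pi_{jk}-1)\Psi\|^2\leq Cb^{d+2}\la G_B\ra .
\label{sym}
\ee

Let $i,j,k$ be consecutive sites on a line. Among three background sites two are in the same state, so
\[
w_{ij}+w_{jk}+w_{ik}\geq1-\nu_i-\nu_j-\nu_k .
\]
Moreover
\[
\la w_{ik}\ra=\|w_{ij}\Pi_{jk}\Psi\|^2\leq2\la w_{ij}\ra+2\|(\Pi_{jk}-1)\Psi\|^2 .
\]
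Summing over $b^d/4$ disjoint triples and using (\ref{sym}) we find
\[
3\la w_B\ra+Cb^{d+2}\la G_B\ra\geq b^d/4-2\geq b^d/8 ,
\]
which is (\ref{L3}).

\end{document}
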